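\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Cc}{\mathcal C}
\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}

\title{The periodic KPZ horizon and the slopes that determine the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corwin, Gu and Sorensen proved that finitely many jointly stationary solutions of the periodic KPZ equation have the law of an iterated Pitman transform of independent Brownian bridges. We realize this identity almost surely, for any infinite sequence of slopes $\theta_m$, with bridges that are functions of the past noise, and we determine when the construction is invertible. If $\sum_m(1+\theta_m^2)^{-1}=\infty$, the map from the past noise (less its spatial mean) to the bridges is an isomorphism of probability spaces. Otherwise the information lost is exactly one independent copy of the noise. For a set of slopes with divergent sum, the stationary profiles at one time, seen on an arbitrarily short interval, already determine the whole past noise. The proof combines a Burke property for the periodic KPZ equation with an expansion at large slope.
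\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{The periodic KPZ equation}
The Kardar--Parisi--Zhang (KPZ) equation with spatially periodic noise conserves the slope of its initial condition, and it has one stationary solution for each slope. All of these solutions are functions of the same noise. We ask how much of that noise they retain at a single time.

Fix $\beta>0$. Let $\xi$ be a white noise on $\R\times\T$, where $\T=\R/\Z$, extended periodically in space. The Cole--Hopf solution of the KPZ equation is $\log Z$, where
\begin{equation}\label{SHE}
\partial_tZ=\tfrac12\partial_x^2Z+\beta Z\xi .
\end{equation}
Let $A_{s,t}$ be the solution operator of \eqref{SHE} from time $s$ to time $t$. For a positive function $\psi$, put $[\psi]=\log\psi-\log\psi(0)$. Let $\Cc_\theta$ be the space of continuous $f:\R\to\R$ with $f(0)=0$ and $f(x+1)=f(x)+\theta$. A \emph{$\theta$-bridge} is a random element of $\Cc_\theta$ that equals $\beta\mathcal B(x)+\theta x$ on $[0,1]$, with $\mathcal B$ a standard Brownian bridge. The stationary solution of slope $\theta$ is the limit in probability
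\begin{equation}\label{gdef}
g_\theta(t)=\lim_{s\to-\infty}[A_{s,t}e^f],\qquad f\in\Cc_\theta .
\end{equation}
It is a $\theta$-bridge and does not depend on $f$. We write $g_\theta(t,x)$ for its value at $x$. The family $(g_\theta(0))_{\theta\in\R}$ is the \emph{periodic KPZ horizon} of \cite{CGS}; see also \cite{DG}.

The spatial mean of $\xi$ is the derivative of a Brownian motion $W_0$. By It\^o's product rule, its only effect is to multiply solutions by $e^{\beta W_0(t)-\beta^2t/2}$, so it cannot be seen in \eqref{gdef}. We subtract it and call the remainder $\omega$ \emph{the noise}. Let $(\Omega,\F,\Pp)$ be its canonical space, and let $\F_t$ be generated by the restriction $\omega|_{\le t}$ to times before $t$. We write $g_\theta(t;\omega')$ for the solution driven by another noise $\omega'$.

\subsection{Jointly invariant measures}
For $f\in\Cc_\Theta$ and $g\in\Cc_\theta$, the periodic Pitman transform $\Phi(f,g)\in\Cc_\theta$ is defined by
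\[
R_f\psi(x)=\int_x^{x+1}e^{f(x)-f(y)}\psi(y)\,dy,\qquad \Phi(f,g)=[R_fe^g].
\]
Its iterates are $\Phi^1(f_1)=f_1$ and $\Phi^m(f_1,\dots,f_m)=\Phi(f_1,\Phi^{m-1}(f_2,\dots,f_m))$. The main theorem of Corwin, Gu and Sorensen \cite[Theorems 1.3 and 1.4]{CGS} says that, for independent $\theta_m$-bridges $f_m$,
\begin{equation}\label{CGSlaw}
\bigl(g_{\theta_m}(0)\bigr)_{1\le m\le k}\overset d=\bigl(\Phi^m(f_1,\dots,f_m)\bigr)_{1\le m\le k}.
\end{equation}

Since $(e^{-f}R_fe^g)'=(e^{\theta-\Theta}-1)e^{g-f}$, we have $\Phi(f,g)=f$ when $\theta=\Theta$. When $\theta\ne\Theta$,
\begin{equation}\label{Jdef}
g=J(f,\Phi(f,g)),\qquad\text{where}\qquad J(f,h)=\bigl[\,e^f\,|(e^{h-f})'|\,\bigr].
\end{equation}
The map $J$ is \emph{local}: the increments of $J(f,h)$ on an interval depend only on the increments of $f$ and $h$ on that interval.

\subsection{Main results}
The identity \eqref{CGSlaw} comes from a transformation of the noise. For each $\Theta\in\R$ we construct in Proposition \ref{Burke} a measure-preserving map $D_\Theta:\Omega\to\Omega$, characterized by
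\begin{equation}\label{Dchar}
g_\theta(t;D_\Theta\omega)=J\bigl(g_\Theta(t),g_\theta(t)\bigr),\qquad t\in\R,\ \theta\ne\Theta .
\end{equation}
Given a real sequence $(\theta_m)_{m\ge1}$, with repetitions allowed, set
\begin{equation}\label{layers}
\omega_0=\omega,\qquad f_m=g_{\theta_m}(0;\omega_{m-1}),\qquad \omega_m=D_{\theta_m}\omega_{m-1}.
\end{equation}
Our main theorem is the following. Part (i) is proved in Section \ref{sec:Burke} and the rest in Section \ref{sec:main}.

\begin{theorem}[The infinite Pitman transform]\label{main}
Let $\beta>0$ and let $(\theta_m)_{m\ge1}$ be any real sequence.
\begin{enumerate}
\item The $f_m$ are independent, $\F_0$-measurable $\theta_m$-bridges. Almost surely, $g_{\theta_m}(0)=\Phi^m(f_1,\dots,f_m)$ for all $m$.
\item If $\sum_m(1+\theta_m^2)^{-1}=\infty$, then $(f_m)_{m\ge1}$ generates $\F_0$. Thus $\omega|_{\le0}\mapsto(f_m)_{m\ge1}$ is an isomorphism of probability spaces.
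\item If $\sum_m(1+\theta_m^2)^{-1}<\infty$, then suitable spatial translates of $\omega_m$ converge in probability to a noise $\omega_\infty$. Its past $\omega_\infty|_{\le0}$ is independent of $(f_m)_{m\ge1}$, and the two together generate $\F_0$.
\end{enumerate}
\end{theorem}

Part (i) contains \eqref{CGSlaw}. With $\theta_m\equiv0$, part (ii) encodes the past noise, and hence the entire horizon, by one i.i.d.\ sequence of bridges, on which $D_0$ acts as the shift. The same sum decides which parts of the horizon determine the noise, even if we only observe a small piece of the circle.

\begin{theorem}[Determining sets of slopes]\label{local}
Let $S\subseteq\R$, and let $I$ be any interval of positive length.
\begin{enumerate}
\item If $\sum_{\theta\in S}(1+\theta^2)^{-1}=\infty$, then the increments $g_\theta(0,x)-g_\theta(0,y)$, with $\theta\in S$ and $x,y\in I$, generate $\F_0$.
\item If the sum is finite, then there is no $\theta\notin S$ for which $g_\theta(0)$ is a measurable function of the full profiles $(g_\vartheta(0))_{\vartheta\in S}$.
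\end{enumerate}
\end{theorem}

For example, the slopes $\sqrt m$ determine the past noise. The integer slopes do not determine even one further profile.

The reconstruction is explicit. Put $\tau_{a,b}\omega(t,x)=\omega(t+a,x+b)$, and for $\Theta\neq0$ let
\[
a(\Theta)=\frac1{\Theta^2},\qquad b(\Theta)=\frac1\Theta\Bigl(1+\frac{\beta^2}{2|\Theta|}\Bigr).
\]
For a tuple $\bTh=(\Theta_1,\dots,\Theta_k)$, let $a(\bTh)$ and $b(\bTh)$ be the sums over its entries, and let $D_{\bTh}=D_{\Theta_k}\cdots D_{\Theta_1}$.

\begin{theorem}[Inversion formula]\label{inversion}
Let $\bTh^n$ be finite tuples with $\min_j|\Theta^n_j|\to\infty$ and $a(\bTh^n)\to T\in[0,\infty)$, and put $b_n=b(\bTh^n)$. Then $\tau_{0,b_n}D_{\bTh^n}\omega\to\tau_{-T,0}\omega$ in probability. Moreover, for each $\theta\in\R$,
\[
g_\theta(0,x+b_n;D_{\bTh^n}\omega)-g_\theta(0,b_n;D_{\bTh^n}\omega)\longrightarrow g_\theta(-T,x)
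\]
uniformly in $x$, in probability.
\end{theorem}

If the entries of $\bTh^n$ are distinct and differ from $\theta$, the left side is computed from the horizon at time $0$ by repeated use of \eqref{Dchar}. In particular, the horizon evolves deterministically backward in time.

\subsection{Overview of the proof and its relation to earlier work}

\subsubsection{A linear heuristic}
To first order in $\beta$, the $n$th Fourier mode of $g_\theta(0,x)-\theta x$, for $n\neq0$, is a Laplace transform of the $n$th mode of the past noise, evaluated at $2\pi^2n^2-2\pi\mathrm in\theta$. The completeness theorem of M\"untz and Sz\'asz \cite{Sz} then suggests the sum in Theorem \ref{local}. The proof does not use this linearization.

\subsubsection{Reconstruction theorems}
The closest earlier result is due to Dauvergne and Vir\'ag \cite{DV}. They recover the directed landscape on a half-plane from the independent Brownian motions formed by its multi-path Busemann functions in one direction. The case $\theta_m\equiv0$ of Theorem \ref{main} is a periodic, positive temperature counterpart of their theorem. The idea of reconstructing from many large slopes also appears there, implemented through the rigidity of disjoint optimizers. In related work, Dauvergne and Syed \cite{DS} represent the KPZ sheet through the KPZ line ensemble, and \cite{FP} recovers the landscape from one Busemann function observed at all past times. We know of no earlier criterion for which sets of slopes suffice.

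\subsubsection{The Burke property}
For smooth potentials, $J$ is the Darboux transformation, which O'Connell and Warren \cite{OW} connected with the multi-layer stochastic heat equation. Barraquand and Le Doussal \cite{BLD} found that independent Brownian motions are stationary for that equation on the line. A time-reversed noise is also part of the theory of energy solutions \cite{GP}. We construct $D_\Theta$ from a ring version of the Burke theorem of O'Connell and Yor \cite{OY}. This supplies the dual driving noise whose absence is remarked on in \cite[Section 3.5]{CGS}. The commutation of the maps $D_\Theta$ is a continuum form of algebraic identities in \cite{CGS,E+}.

\subsubsection{Large slopes}
The main step is to show that $D_\Theta$ is close to the translation $\tau_{-a(\Theta),-b(\Theta)}$. We compose about $\Theta^2$ such maps, so the error must be $o(\Theta^{-2})$. We borrow an idea from the method of commuting flows for the KdV equation \cite{KV,KMV}: estimate the error only for one regular observable that determines the state. Our observable is the density of the bi-infinite polymer. The noise cancels from its time derivative, and the Burke property reduces its change under $D_\Theta$ to a calculation with three independent bridges. Since all the maps preserve $\Pp$, the errors add without amplification.

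\subsubsection*{Outline}
Section \ref{sec:inputs} states the results that we quote. Section \ref{sec:Burke} constructs $D_\Theta$. Section \ref{sec:large} proves Theorem \ref{inversion}, and Section \ref{sec:main} completes the proofs of Theorems \ref{main} and \ref{local}.

\subsection{Notation and conventions}
\begin{enumerate}
\item We identify $\omega$ with the sequence of Brownian paths obtained by testing it against the nonconstant trigonometric functions. Then $\Omega$ is Polish, and translations act jointly continuously on it.
\item All $\sigma$-algebras are completed. Identities hold almost surely for fixed values of the parameters.
\item $\la\phi,\psi\ra=\int_0^1\phi\psi\,dx$. A star on an operator denotes its adjoint on periodic functions. In particular, $R_f^*\phi(y)=\int_{y-1}^ye^{f(x)-f(y)}\phi(x)\,dx$.
\item For random variables, $X=O(\ve)$ means $\|X\|_{L^p(\Pp)}\le C_p\ve$ for every $p<\infty$. The constants may depend on $\beta$ and on test functions.
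\end{enumerate}

\section{Known inputs and two general lemmas}\label{sec:inputs}

Besides the standard theory of \eqref{SHE}, we use the following three facts.

\smallskip\noindent\textbf{(K1) One force--one solution} (\cite[Lemma 8.5]{CGS}; see also \cite{Ros}). The convergence in probability \eqref{gdef} holds in the supremum norm, uniformly over $f\in\Cc_\theta$. Hence $f$ may depend on $s$, and it may be random if it is independent of $A_{s,t}$. The limit is a $\theta$-bridge \cite{FQ}. It satisfies $g_\theta(t)=[A_{s,t}e^{g_\theta(s)}]$, so it is continuous in $t$.

\smallskip\noindent\textbf{(K2) Symmetries.} The solutions are covariant under translations and spatial reflection. For the sheared noise $\omega^\theta(t,x)=\omega(t,x-\theta t)$, \cite[Lemma 8.4]{CGS} gives
\begin{equation}\label{shear}
g_\theta(t,x)=\theta x+g_0(t,x+\theta t;\omega^\theta)-g_0(t,\theta t;\omega^\theta).
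\end{equation}
The adjoints $A^*_{s,t}$ are the solution operators for the time-reversed noise. Thus (K1) also applies to $g^*(s)=\lim_{t\to\infty}[A^*_{s,t}e^f]$, $f\in\Cc_0$. This is a $0$-bridge independent of $\F_s$.

\smallskip\noindent\textbf{(K3) Semi-discrete approximation.} Let $N\ge2$ be a power of $2$ and let $\beta_N=\beta N^{-1/2}$. Let $B_1,\dots,B_N$ be independent Brownian motions, extended $N$-periodically in the index. The periodic O'Connell--Yor equation is, in Stratonovich form,
\begin{equation}\label{OY}
dZ_i=Z_{i-1}\,dt+\beta_NZ_i\circ dB_i,\qquad Z_{i+N}=e^\theta Z_i .
\end{equation}
For dyadic $t$ and large $N$, regard a sequence at time $tN^2$ as the step function $x\mapsto Z_{tN^2+\lfloor Nx\rfloor}$. Let $A^N_{s,t}$ be the solution operator from time $sN^2$ to time $tN^2$, multiplied by $e^{-(t-s)N^2(1+\beta_N^2/2)}$. For each slope $\theta$, both $A^N_{s,t}$ and $A_{s,t}$ act as integral operators on $L^2[0,1]$.

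By \cite[Theorem 7.1]{CGS}, there is a coupling, the same for all $s,t,\theta$, in which the kernels converge in mean square along every convergent sequence of arguments in $[0,1]^2$. By compactness, this convergence is uniform in the arguments. Hence $A^N_{s,t}\to A_{s,t}$ in Hilbert--Schmidt norm, in probability.

For the variables $U_i=\log(Z_i/Z_{i-1})$, the law with density proportional to $\exp(-\beta_N^{-2}\sum_{i=1}^Ne^{-U_i})$ on $\{\sum_{i=1}^NU_i=\theta\}$ is invariant \cite[Section 3.2]{CGS}. For each $\Theta$ there are slopes $\Theta_N\to\Theta$ such that, under these laws, $\sum_{i=1}^{\lfloor Nx\rfloor}U_i$ converges in distribution to a $\Theta$-bridge in the uniform topology \cite[Lemma E.3]{CGS}.

\begin{lemma}\label{path}
For all $\theta\in\R$ and $t\le\infty$, we have $\F_t=\sigma(g_\theta(s):s<t)$, where $\F_\infty=\F$. In particular, two coupled noises with the same process $g_\theta$ are equal.
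\end{lemma}

\begin{proof}
By \eqref{shear} we may take $\theta=0$. Let $p_s=e^{g_0(s)}/\la1,e^{g_0(s)}\ra$. For $\chi\in C^\infty(\T)$, It\^o's formula for the ratio $\la\chi,Z\ra/\la1,Z\ra$ gives
\[
d\la\chi,p_s\ra=\Bigl(\tfrac12\la\chi'',p_s\ra-\beta^2\bigl\la\chi-\la\chi,p_s\ra,p_s^2\bigr\ra\Bigr)ds+\beta\int_\T\bigl(\chi-\la\chi,p_s\ra\bigr)p_s\,\xi(ds,dx).
\]
So the integral of the last term over a bounded interval before $t$ is a function of $(p_s)_{s<t}$. By approximation with step processes, the same is true when $\chi=\chi_s(x)$ is continuous and adapted to $p$. Take $\chi=\varphi/p$, where $\varphi$ is a test function supported before $t$ with zero spatial mean. The integral is then $\beta\omega(\varphi)$. The reverse inclusion follows from \eqref{gdef}.
\end{proof}

\begin{lemma}\label{soft}
Let $\Gamma_n,\Gamma:\Omega\to\Omega$ preserve $\Pp$. Suppose that $F\circ\Gamma_n\to F\circ\Gamma$ in probability for each $F$ in a family of real random variables that generates $\F$. Then $X\circ\Gamma_n\to X\circ\Gamma$ in probability for every random variable $X$ with values in a Polish space.
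\end{lemma}

\begin{proof}
Bounded continuous functions of finitely many $F$'s are dense in $L^1(\Pp)$, and composition with $\Gamma_n$ or $\Gamma$ is an isometry of $L^1(\Pp)$. This proves the claim for indicators. Now approximate $X$ in probability by random variables with finitely many values.
\end{proof}

\section{The Burke property and proof of Theorem \ref{main}(i)}\label{sec:Burke}

The main result of this section is the following. A hat denotes an object evaluated at $\hat\omega=D_\Theta\omega$.

\begin{proposition}[Burke property]\label{Burke}
For each $\Theta\in\R$ there is a measure-preserving map $D_\Theta$ such that, for every $t$:
\begin{enumerate}
\item $\hat\omega|_{\le t}$ is $\F_t$-measurable and independent of $g_\Theta(t)$.
\item $g_\theta(t)=\Phi(g_\Theta(t),\hat g_\theta(t))$ for each $\theta\in\R$.
\item $\hat g^*(t)=[R^*_{g_\Theta(t)}e^{g^*(t)}]$.
\end{enumerate}
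The map $D_\Theta$ commutes with translations, and spatial reflection conjugates it to $D_{-\Theta}$.
\end{proposition}

We first prove a semi-discrete version. Let $Y$ be a positive solution of \eqref{OY} with slope $\Theta_N$, defined for all times, whose ratios $\alpha_i=Y_{i-1}/Y_i$ form the stationary diffusion of (K3). Define $\hat B$ by
\[
\beta_N\,d\hat B_i=\beta_N\,dB_i+(\alpha_i-\alpha_{i+1})\,dt .
\]

\begin{lemma}\label{ring}
The processes $\hat B_1,\dots,\hat B_N$ are independent Brownian motions, and their increments before time $t$ are independent of $\alpha(t)$. If $\hat Z$ solves \eqref{OY} with $\hat B$ in place of $B$, for any slope, then $Z_i=Y_i\sum_{j=i}^{i+N-1}\hat Z_j/Y_j$ solves \eqref{OY}.
\end{lemma}

\begin{proof}
Put $H_i=\log Y_i$ and $V=\sum_i\alpha_i$, where unlabelled sums run over one period. Then
\begin{equation}\label{Heq}
dH_i=\alpha_i\,dt+\beta_N\,dB_i=\alpha_{i+1}\,dt+\beta_N\,d\hat B_i,\qquad \alpha_i=e^{H_{i-1}-H_i}.
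\end{equation}
Consider $H$ on $[0,T]$, modulo one additive constant. Let $\mathbf Q$ be the $\sigma$-finite measure under which $H_1,\dots,H_N$ are independent Brownian motions of variance $\beta_N^2$ whose initial differences have Lebesgue distribution. The drift in \eqref{Heq} is smooth and $H$ does not explode. By Girsanov's theorem, the density of the law of $H$ with respect to $\mathbf Q$ is a constant times
\[
\exp\Bigl\{\beta_N^{-2}\Bigl(-V(0)+\sum_i\int_0^T\alpha_i\circ dH_i\Bigr)+\frac12\int_0^T\sum_i\bigl(\alpha_i-\beta_N^{-2}\alpha_i^2\bigr)dt\Bigr\}.
\]
The map $H\mapsto\check H$, where $\check H_i(t)=-H_{-i}(T-t)$, preserves $\mathbf Q$ and sends $\alpha_i(t)$ to $\alpha_{1-i}(T-t)$. It fixes the last integral. It turns the first parenthesis into $-V(T)+\sum_i\int_0^T\alpha_{i+1}\circ dH_i$, which is the same quantity because $dV=\sum_i(\alpha_{i+1}-\alpha_i)\circ dH_i$. Hence $\check H$ has the law of $H$. By \eqref{Heq}, the processes that drive $\check H$ are $\hat B_{-i}(T)-\hat B_{-i}(T-t)$. They are therefore independent Brownian motions, independent of $\alpha(T)$. Stationarity gives the first claim.

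For the second, let $q_j=\hat Z_j/Y_j$ and $r_i=\sum_{j=i}^{i+N-1}q_j$. The second form of \eqref{Heq} gives $\dot q_j=\alpha_jq_{j-1}-\alpha_{j+1}q_j$. Summing, we get $\dot r_i=\alpha_i(q_{i-1}-q_{i+N-1})=\alpha_i(r_{i-1}-r_i)$. The first form of \eqref{Heq} now gives $d(Y_ir_i)=Y_{i-1}r_{i-1}\,dt+\beta_NY_ir_i\circ dB_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Burke}]
Fix a countable set of slopes that contains $\Theta$ and the rationals. Let $\hat A^N_{s,t}$ be built from $\hat B$ as in (K3), and let $y^N_t$ be the step function $[Y]$ at time $tN^2$. By (K3) and Lemma \ref{ring}, the countable family $(A^N_{s,t},\hat A^N_{s,t},y_t^N)$, indexed by dyadic times and by these slopes, has a subsequential limit in law $(A_{s,t},\hat A_{s,t},y_t)$. After extending the probability space, $A$ and $\hat A$ are the solution operators of two white noises. Call their mean-free parts $\omega$ and $\hat\omega$. Independence passes to the limit, so $y_t$ is independent of the operators $A$ after time $t$. It is also independent of the operators $\hat A$ before time $t$.

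The map $\hat Z\mapsto Z/N$ of Lemma \ref{ring}, at time $tN^2$, has a kernel on $[0,1]^2$. It equals $e^{y^N_t(x)-y^N_t(x')}$, multiplied by $e^{\theta-\Theta_N}$ when $\lfloor Nx'\rfloor<\lfloor Nx\rfloor$. This kernel converges in $L^2$ to that of $R_{y_t}$ whenever $y_t^N\to y_t$ uniformly. Hence, for each of our slopes,
\begin{equation}\label{intertwine}
A_{s,t}R_{y_s}=R_{y_t}\hat A_{s,t}.
\end{equation}
Apply both sides to $e^{\theta x}$ and let $s\to-\infty$. By (K1), $g_\theta(t)=\Phi(y_t,\hat g_\theta(t))$. The case $\theta=\Theta$ shows that $y_t=g_\Theta(t)$, and (ii) follows. At slope $0$, the adjoint of \eqref{intertwine} gives $R^*_{y_s}A^*_{s,t}1=\hat A^*_{s,t}R^*_{y_t}1$. Since $y_t$ is independent of $\hat A_{s,t}$, we may let $t\to\infty$ to obtain (iii). Both identities extend from dyadic to all times by continuity.

By \eqref{Jdef}, we have $\hat g_\theta(t)=J(g_\Theta(t),g_\theta(t))$ for $\theta\ne\Theta$. Lemma \ref{path}, applied to $\hat\omega$, shows that $\hat\omega|_{\le t}$ is a function of $\omega|_{\le t}$. This defines $D_\Theta$. The same lemma shows that \eqref{Dchar} for any one slope $\theta\neq\Theta$ characterizes $D_\Theta\omega$ among noises coupled to $\omega$. So $D_\Theta$ depends neither on the subsequence nor on the countable set, and (ii) holds for every $\theta$. The symmetries follow from this uniqueness, because $J$ is covariant under translations and reflection.

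Finally, $\hat\omega|_{\le0}$ is a function of the operators $\hat A$ before time $0$, by \eqref{gdef} and Lemma \ref{path}. It is therefore independent of $y_0=g_\Theta(0)$. Translation gives (i) for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)}]
By Proposition \ref{Burke}(i), the variables $f_k$ and $\omega_k|_{\le0}$ are independent functions of $\omega_{k-1}|_{\le0}$. By induction,
\begin{equation}\label{indep}
f_1,\dots,f_k,\ \omega_k|_{\le0}\quad\text{are independent and $\F_0$-measurable.}
\end{equation}
Each $f_m$ is a $\theta_m$-bridge by (K1). Iterating Proposition \ref{Burke}(ii) gives, for every $\theta$,
\begin{equation}\label{iterate}
g_\theta(0)=\Phi^{k+1}\bigl(f_1,\dots,f_k,g_\theta(0;\omega_k)\bigr).
\end{equation}
Take $\theta=\theta_{k+1}$.
\end{proof}

\begin{lemma}\label{permute}
Permuting $\theta_1,\dots,\theta_k$ in \eqref{layers} changes neither $\omega_k$ nor $\sigma(f_1,\dots,f_k)$.
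\end{lemma}

\begin{proof}
It suffices to treat $k=2$ with $\theta_1\ne\theta_2$. By \eqref{Jdef}, $\sigma(f_1,f_2)=\sigma(g_{\theta_1}(0),g_{\theta_2}(0))$, which is symmetric. Fix $t$ and a third slope $\theta$. Put $Z=e^{g_{\theta_1}(t)}$ and $z=e^{g_{\theta_2}(t)}/Z$. By Proposition \ref{Burke}(ii), $z$ is $C^1$ with $z'\ne0$, and $e^{g_\theta(t)}/Z=G(z)$ for a $C^1$ function $G$.

After $D_{\theta_1}$ is applied, the exponentials of the profiles of slopes $\theta_2$ and $\theta$ are proportional to $Zz'$ and $Zz'G'(z)$. Their ratio is again $C^1$, so $G$ is $C^2$ and
\[
g_\theta(t;D_{\theta_2}D_{\theta_1}\omega)=\bigl[\,Z(z')^2|G''(z)|\,\bigr].
\]
Exchanging $\theta_1$ and $\theta_2$ replaces $(Z,z,G)$ by $(Zz,1/z,\tilde G)$, where $\tilde G(y)=yG(1/y)$. Since $\tilde G''(1/z)=z^3G''(z)$, the right side is unchanged. Lemma \ref{path} finishes the proof.
\end{proof}

\section{Expansion at large slope and proof of Theorem \ref{inversion}}\label{sec:large}

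The density of the bi-infinite polymer at time $t$ is
\[
\rho_t=\frac{e^{g_0(t)+g^*(t)}}{\la e^{g_0(t)},e^{g^*(t)}\ra},\qquad\text{and we write}\qquad \rho_t(\chi)=\la\chi,\rho_t\ra .
\]
Theorem \ref{inversion} will follow from two properties of the observables
\begin{equation}\label{Fdef}
F=\int_\R\eta(t)\rho_t(\chi)\,dt,\qquad \eta\in C_c^\infty(\R),\quad\chi\in C^\infty(\T).
\end{equation}

\begin{proposition}\label{key}
\leavevmode
\begin{enumerate}
\item The random variables \eqref{Fdef} generate $\F$.
\item For each of them, $\E|F\circ D_\Theta-F\circ\tau_{-a(\Theta),-b(\Theta)}|=o(\Theta^{-2})$ as $|\Theta|\to\infty$.
\end{enumerate}
\end{proposition}

We prove this after three lemmas.

\subsection{The polymer current}
We use It\^o integrals in the space variable. A $0$-bridge $v$ satisfies $dv=\beta\,dW-v(x)(1-x)^{-1}dx$ on $[0,1]$ for a Brownian motion $W$. This remains true when its filtration is enlarged by independent variables. Since $v(x)=O((1-x)^{1/2})$, the Burkholder--Davis--Gundy and H\"older inequalities give the following bound for adapted $G$ and any interval $L\subseteq[0,1]$:
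\begin{equation}\label{ito}
G=O(\ve)\text{ uniformly on }L\quad\Longrightarrow\quad\int_LG\,dv=O(\ve|L|^{1/2}).
\end{equation}
The same bound holds with $d(\chi e^v)$ in place of $dv$.

With $\psi=e^{g_0(t)}$ and $\phi=e^{g^*(t)}$, define the current
\begin{equation}\label{current}
j_t(\chi)=\frac1{\la\phi,\psi\ra}\int_0^1\chi\phi\,d\psi=-\frac1{\la\phi,\psi\ra}\int_0^1\psi\,d(\chi\phi).
\end{equation}
The two forms agree because $\phi$ and $\psi$ are independent and periodic. Since $j_t(\chi)=j_0(\chi)\circ\tau_{t,0}$, the current is continuous in $t$ as an element of $L^2(\Pp)$. Time integrals of such quantities are taken in $L^2(\Pp)$.

\begin{lemma}\label{conteq}
For $s<t$ and $\chi\in C^\infty(\T)$,
\[
\rho_t(\chi)-\rho_s(\chi)=-\int_s^t\bigl(j_r(\chi')+\tfrac12\rho_r(\chi'')\bigr)dr .
\]
\end{lemma}

\begin{proof}
For $r\in[s,t]$, let $\psi_r=A_{s,r}e^{g_0(s)}$ and $\phi_r=A^*_{r,t}e^{g^*(t)}$. These are multiples of $e^{g_0(r)}$ and $e^{g^*(r)}$, and $\la\phi_r,\psi_r\ra$ does not depend on $r$. By the weak form of \eqref{SHE}, the product $\chi\psi$ solves \eqref{SHE} with the added forcing $-\chi'\partial_x\psi-\frac12\chi''\psi$. Let $\psi^\ve$ be a spatial mollification of $\psi$, and set
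\[
G^\ve=-\chi'\partial_x\psi^\ve-\tfrac12\chi''\psi,\qquad \zeta^\ve_r=A_{s,r}(\chi\psi_s)+\int_s^rA_{q,r}G^\ve_q\,dq .
\]
Then $\zeta^\ve$ is the mild solution with the adapted forcing $G^\ve$.

Let $\delta(r)=\E\|\zeta^\ve_r-\chi\psi_r\|^2_{L^2(\T)}$. For bounded $q>0$, the heat semigroup at time $q$ maps $H^{-1}$ to $L^2$ with norm at most $Cq^{-1/2}$, and its kernel has squared $L^2$ norm at most $Cq^{-1/2}$. The mild equations and the It\^o isometry therefore give
\[
\delta(r)\le C\sup_{q\in[s,t]}\E\|\psi^\ve_q-\psi_q\|^2_{L^2(\T)}+C\int_s^r(r-q)^{-1/2}\delta(q)\,dq .
\]
The supremum tends to $0$ because $q\mapsto\psi_q$ is continuous in mean square. By Gronwall's inequality, $\delta(t)\to0$. Now
\[
\la\phi_t,\zeta_t^\ve\ra=\la\phi_s,\chi\psi_s\ra+\int_s^t\la\phi_r,G_r^\ve\ra\,dr .
\]
Divide by the constant $\la\phi_r,\psi_r\ra$ and let $\ve\to0$. Integration by parts and \eqref{ito} show that $\la\phi_r,\chi'\partial_x\psi_r^\ve\ra/\la\phi_r,\psi_r\ra$ converges to the second form of $j_r(\chi')$ in $L^2(\Pp)$. By stationarity, this is uniform in $r$.
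\end{proof}

\subsection{The effect of one transformation}
Fix $t$ and $\Theta\ge1$, and write
\[
u=\hat g_0(t),\qquad v(x)=g_\Theta(t,x)-\Theta x,\qquad w=g^*(t).
\]
By Proposition \ref{Burke}(i), these are independent $0$-bridges. Define
\[
\tilde\rho_t=\frac{e^{u+w}}{\la e^u,e^w\ra},\qquad \mathcal E_t(\chi)=\int_0^1\chi\tilde\rho_t\,dv .
\]

\begin{lemma}\label{step}
With $a=a(\Theta)$ and $b=b(\Theta)$, uniformly in $t$,
\[
\hat\rho_t(\chi)=\rho_t(\chi)+b\rho_t(\chi')+a\bigl(\rho_t(\chi'')+j_t(\chi')-\mathcal E_t(\chi')\bigr)+O(\Theta^{-5/2}).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a coupling of $\rho_t$ and $\hat\rho_t$.} Let $X=u-v$. Consider the probability measure on pairs $(x,r)\in\T\times[0,1]$ with density proportional to
\[
e^{w(x)+g_\Theta(t,x)-g_\Theta(t,x+r)+u(x+r)}=e^{-\Theta r}e^{w(x)+u(x)}e^{X(x+r)-X(x)}.
\]
By Proposition \ref{Burke}(ii), $x$ has density $\rho_t$. By Proposition \ref{Burke}(iii), $x+r$ has density $\hat\rho_t$. Set
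\[
K_\chi(r)=\int_0^1\chi(x)e^{w(x)+u(x)}e^{X(x+r)-X(x)}dx,\qquad M_i(\chi)=\Theta\int_0^1r^ie^{-\Theta r}K_\chi(r)\,dr .
\]
Then $\rho_t(\chi)=M_0(\chi)/M_0(1)$. Suprema of bridges have Gaussian tails, so $1/M_0(1)=O(1)$ and $M_3(1)=O(\Theta^{-3})$. Taylor's formula for $\chi(x+r)$ gives
\begin{equation}\label{taylor}
\hat\rho_t(\chi)=\rho_t(\chi)+\frac{M_1(\chi')+\frac12M_2(\chi'')}{M_0(1)}+O(\Theta^{-3}).
\end{equation}

\emph{Step 2: expansion of $K_\chi$.} Put $G=\chi e^{w+u}$. We claim that
\begin{equation}\label{Kexp}
K_\chi(r)=K_\chi(0)+rK'_\chi+O(r^{3/2}),\qquad\text{where}\qquad K'_\chi=\int_0^1G\,(dX+\beta^2dx).
\end{equation}
Replacing $x+r$ by $(x+r)\wedge1$ in $K_\chi(r)$ costs $O(r^{3/2})$. The quadratic variation of $X$ is $2\beta^2dx$. So It\^o's formula and the stochastic Fubini theorem give
\[
K_\chi(r)-K_\chi(0)=\int_0^1\Bigl(\int_{(y-r)^+}^yG(x)e^{X(y)-X(x)}dx\Bigr)\bigl(dX(y)+\beta^2dy\bigr)+O(r^{3/2}).
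\]
The inner integral is adapted. It differs from $rG(y)$ by $O(r^{3/2})$ for $y\ge r$, and by $O(r)$ for $y<r$. Applying \eqref{ito} on these two intervals proves \eqref{Kexp}. Integrating in $r$, we get
\[
M_i(\chi)=i!\,\Theta^{-i}K_\chi(0)+(i+1)!\,\Theta^{-i-1}K'_\chi+O(\Theta^{-i-3/2}).
\]
Hence $M_1(\chi')=\Theta^{-1}M_0(\chi')+\Theta^{-2}K'_{\chi'}+O(\Theta^{-5/2})$ and $\frac12M_2(\chi'')=\Theta^{-2}M_0(\chi'')+O(\Theta^{-3})$. Thus \eqref{taylor} becomes
\begin{equation}\label{almost}
\hat\rho_t(\chi)=\rho_t(\chi)+\Theta^{-1}\rho_t(\chi')+\Theta^{-2}\Bigl(\rho_t(\chi'')+\frac{K'_{\chi'}}{M_0(1)}\Bigr)+O(\Theta^{-5/2}).
\end{equation}

\emph{Step 3: identification of $K'_\chi$.} Using $d(e^u)=e^u(du+\frac12\beta^2dx)$ and integrating by parts,
\[
K'_\chi=-\int_0^1e^u\,d(\chi e^w)+\tfrac12\beta^2K_\chi(0)-\int_0^1\chi e^{w+u}\,dv .
\]
The function $\psi=\Theta R_{g_\Theta(t)}e^u$ is a multiple of $e^{g_0(t)}$ and is independent of $w$. It satisfies $M_0(\chi)=\la\chi e^w,\psi\ra$ and, uniformly in $x$,
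\begin{equation}\label{close}
\psi(x)=e^{u(x)}\int_0^1\Theta e^{-\Theta r}e^{X(x+r)-X(x)}dr=e^{u(x)}+O(\Theta^{-1/2}).
\end{equation}
Apply \eqref{ito} in the filtration of $w$ enlarged by $(u,v)$. It allows us to replace $e^u$ by $\psi$ in the first term of $K'_\chi$, with error $O(\Theta^{-1/2})$. By \eqref{current} and \eqref{close},
\[
K'_\chi/M_0(1)=j_t(\chi)+\tfrac12\beta^2\rho_t(\chi)-\mathcal E_t(\chi)+O(\Theta^{-1/2}).
\]
Insert this, with $\chi'$ in place of $\chi$, into \eqref{almost}.
\end{proof}

The term $\mathcal E_t$ has order one at each time, but it oscillates rapidly in $t$.

\begin{lemma}\label{average}
As $\Theta\to\infty$, $\int\eta(t)\mathcal E_t(\chi)\,dt\to0$ in $L^1(\Pp)$.
\end{lemma}

\begin{proof}
For $n\neq0$, let $e_n(x)=e^{2\pi\mathrm inx}$ and $V_n^\Theta(t)=\int_0^1e_n(x)\,d_xg_\Theta(t,x)$. These variables are orthogonal and have second moment $\beta^2$. They are independent of $\tilde\rho_t$, whose law depends on neither $t$ nor $\Theta$. Hence the series
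\[
\mathcal E_t(\chi)=\sum_{n\ne0}\tilde\rho_t(\chi e_{-n})V_n^\Theta(t)
\]
converges in $L^2(\Pp)$ uniformly in $t$ and $\Theta$, and it suffices to treat one $n$. By \eqref{close}, we may replace $\tilde\rho_t$ by $\rho_t$.

The process $\eta(t)\rho_t(\chi e_{-n})$ is bounded and continuous, and it does not depend on $\Theta$. Approximate it in $L^2(\Pp\times dt)$ by step functions of $t$ with bounded random values. It then remains to show that $\int_LV_n^\Theta(t)\,dt\to0$ in $L^2(\Pp)$ for each bounded interval $L$. By \eqref{shear}, this integral has the law of $\int_Le^{-2\pi\mathrm in\Theta t}V^0_n(t)\,dt$. The claim follows from the Riemann--Lebesgue lemma and dominated convergence.
\end{proof}

\subsection{Composition of many transformations}

\begin{proof}[Proof of Proposition \ref{key}]
\textbf{Item (i).} The variables \eqref{Fdef} determine every $\rho_t$. By Lemma \ref{conteq}, they also determine every $j_t(\chi')$. Fix $t$. In the notation of \eqref{current}, put
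\[
Q(x)=\frac1{\la\phi,\psi\ra}\int_0^x\phi\,d\psi,\qquad Q^\circ(x)=Q(x)-xQ(1).
\]
Since $j_t(\chi')=-\la\chi'',Q^\circ\ra$ and $Q^\circ(0)=0$, the function $Q^\circ$ is determined. So are the left Riemann sums for $\int_0^x\rho_t^{-1}dQ^\circ$. These converge in probability to
\[
\int_0^x\frac{d\psi}\psi-Q(1)\int_0^x\frac{dy}{\rho_t(y)}=g_0(t,x)+\frac{\beta^2x}2-Q(1)\int_0^x\frac{dy}{\rho_t(y)} .
\]
The value at $x=1$ determines $Q(1)$, because $g_0(t,1)=0$. Hence $g_0(t)$ is determined for every $t$, and Lemma \ref{path} applies.

\textbf{Item (ii).} By reflection we may assume $\Theta\to+\infty$. Multiply the expansion of Lemma \ref{step} by $\eta(t)$ and integrate. By Lemmas \ref{conteq} and \ref{average},
\[
F\circ D_\Theta=\int\Bigl(\eta(t)\rho_t\bigl(\chi+b\chi'+\tfrac a2\chi''\bigr)+a\eta'(t)\rho_t(\chi)\Bigr)dt+o(\Theta^{-2})\qquad\text{in }L^1(\Pp).
\]
On the other hand, $F\circ\tau_{-a,-b}=\int\eta(t+a)\rho_t(\chi(\cdot+b))\,dt$. Since $\rho_t$ is a probability density and $b^2=a+O(\Theta^{-3})$, Taylor's formula gives this the same expansion.
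\end{proof}

\begin{proof}[Proof of Theorem \ref{inversion}]
Let $\Gamma_\Theta=\tau_{a(\Theta),b(\Theta)}D_\Theta$, and let $F$ be as in \eqref{Fdef}. Translations preserve $\Pp$ and commute with $D_\Theta$. So Proposition \ref{key}(ii) gives $\E|F\circ\Gamma_\Theta-F|\le\ve(\Theta)a(\Theta)$, where $\ve(\Theta)\to0$ as $|\Theta|\to\infty$.

The map $\Gamma_n=\tau_{a(\bTh^n),b_n}D_{\bTh^n}$ is the composition of the measure-preserving maps $\Gamma_{\Theta^n_j}$. By telescoping,
\[
\E|F\circ\Gamma_n-F|\le\sum_j\E|F\circ\Gamma_{\Theta_j^n}-F|\le a(\bTh^n)\max_j\ve(\Theta^n_j)\longrightarrow0 .
\]
This also applies to $F\circ\tau_{-T,0}$, which has the form \eqref{Fdef}. Moreover, $F\circ\tau_{-a(\bTh^n),0}\to F\circ\tau_{-T,0}$ in $L^\infty(\Pp)$. Therefore $F\circ(\tau_{0,b_n}D_{\bTh^n})\to F\circ\tau_{-T,0}$ in $L^1(\Pp)$. By Proposition \ref{key}(i), Lemma \ref{soft} applies. Take $X=\omega$ and $X=g_\theta(0)$ there.
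\end{proof}

\section{Reconstruction of the noise and proof of Theorems \ref{main} and \ref{local}}\label{sec:main}

\subsection{Bounded slopes}
Theorem \ref{inversion} concerns slopes that tend to infinity. Two lemmas reduce the other cases to that one. Equip $\Cc_\theta$ with the complete metric $d(g,h)=\max(g-h)-\min(g-h)$, and let $\ell_\theta(x)=\theta x$.

\begin{lemma}\label{contract}
For $f\in\Cc_\Theta$, the map $\Phi(f,\cdot):\Cc_\theta\to\Cc_\theta$ has an image of diameter at most $|\theta-\Theta|$. Its Lipschitz constant is at most $\tanh(|\theta-\Theta|/4)$.
\end{lemma}

\begin{proof}
On $[0,1]$, the function $\Phi(f,g)-f$ is monotone from $0$ to $\theta-\Theta$. The increments of two such functions over a subinterval differ by at most $|\theta-\Theta|$. This bounds the diameter. Since $d(g,h)$ is Hilbert's projective distance between $e^g$ and $e^h$, the Lipschitz bound is Birkhoff's contraction theorem \cite{Bir} for the positive operator $R_f$.
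\end{proof}

Together with \eqref{iterate}, this gives
\begin{equation}\label{rate}
d\bigl(g_\theta(0),\Phi^{k+1}(f_1,\dots,f_k,\ell_\theta)\bigr)\le|\theta-\theta_k|\prod_{m<k}\tanh\frac{|\theta-\theta_m|}4 .
\end{equation}

\begin{lemma}\label{analytic}
The horizon has a version in which $\theta\mapsto g_\theta(0,x)$ extends holomorphically to $\{|\operatorname{Im}\theta|<\pi\}$ for every $x$.
\end{lemma}

\begin{proof}
Call a family $h_\theta(x)$, with $\theta$ in this strip, \emph{admissible} if it has the following properties. It is jointly continuous and holomorphic in $\theta$; it satisfies $h_\theta(0)=0$ and $h_\theta(x+1)=h_\theta(x)+\theta$; and $\operatorname{Im}h_\theta$ is monotone in $x$. The family $\ell_\theta$ is admissible. We show that $\Phi(f,\cdot)$ preserves admissibility for $f\in\Cc_0$.

Let $\gamma=\operatorname{Im}\theta\ge0$, the other sign being symmetric, and put $P(x)=\int_x^{x+1}e^{h_\theta-f}$. Then $e^{-h_\theta(x)}P(x)$ is an integral of nonzero numbers with arguments in $[0,\gamma]$. As $\gamma<\pi$, it is nonzero and has argument in $[0,\gamma]$. Using the principal logarithm, $\log P:=h_\theta+\operatorname{Log}(e^{-h_\theta}P)$ is jointly continuous and holomorphic in $\theta$. In the formula
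\[
(\log P)'(x)=\frac{e^{h_\theta(x+1)-f(x+1)}}{P(x)}-\frac{e^{h_\theta(x)-f(x)}}{P(x)},
\]
the two fractions have arguments in $[0,\gamma]$ and $[-\gamma,0]$, respectively. So $\operatorname{Im}\log P$ is nondecreasing, and $\Phi(f,h_\theta)=f+\log P-\log P(0)$ is admissible.

Now take $\theta_m\equiv0$ in \eqref{layers}. For $x\in[0,1]$, the holomorphic functions $\theta\mapsto\Phi^{k+1}(f_1,\dots,f_k,\ell_\theta)(x)$ have imaginary parts bounded by $\pi$. By Lemma \ref{contract}, they converge at every real $\theta$. By the Borel--Carath\'eodory and Vitali theorems, they converge on the strip to a holomorphic limit. By \eqref{rate}, this limit is a version of the horizon.
\end{proof}

\subsection{The divergent case}

\begin{proof}[Proof of Theorem \ref{local}\textup{(i)}]
Let $\G\subseteq\F_0$ be generated by the given increments. Suppose first that $S$ has a finite accumulation point. For $x,y\in I$, the Taylor coefficients of $\theta\mapsto g_\theta(0,x)-g_\theta(0,y)$ at that point are limits of divided differences, so they are $\G$-measurable. By Lemma \ref{analytic} and repeated re-expansion, the increments on $I$ are $\G$-measurable for every real slope. We may then replace $S$ by $\{\sqrt m:m\ge1\}$.

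Thus, after a reflection if necessary, we may assume that $S$ contains a positive sequence $\Theta_m\uparrow\infty$ with $\sum_m\Theta_m^{-2}=\infty$. Fix $\theta\in S$, $T>0$ and $c\in\R$. For each $n$, build a block $\bTh^n=(\Theta_n,\dots,\Theta_{n'})$ in two stages. First add entries until $a(\bTh^n)\ge T$. Then continue until $b(\bTh^n)$ reaches or passes the next point of $c+\Z$. The second stage adds at most $1+b(\Theta_n)$ to $b(\bTh^n)$. Since $a(\Theta_m)\le b(\Theta_m)/\Theta_n$ for $m\ge n$, it adds $o(1)$ to $a(\bTh^n)$. Hence $a(\bTh^n)\to T$, and $b(\bTh^n)\to c$ modulo $1$.

By Theorem \ref{inversion}, $D_{\bTh^n}\omega\to\tau_{-T,-c}\omega$ in probability. By Lemma \ref{soft}, the increments of $g_\theta(0;D_{\bTh^n}\omega)$ on $I$ converge to those of $g_\theta(-T)$ on $I-c$. For large $n$, the entries of $\bTh^n$ are distinct from each other and from $\theta$. So the former increments are $\G$-measurable, by \eqref{Dchar} and the locality of $J$. As $c$ is arbitrary, the whole profile $g_\theta(-T)$ is $\G$-measurable. As $T$ is arbitrary, Lemma \ref{path} gives $\G=\F_0$.
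\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
Let $\G=\sigma(f_m:m\ge1)$. If $(\theta_m)$ has a bounded subsequence, the right side of \eqref{rate} tends to $0$ along it. Then every $g_\theta(0)$ is $\G$-measurable, and Theorem \ref{local}(i) gives $\G=\F_0$.

Otherwise $|\theta_m|\to\infty$. Given $T>0$, choose blocks $\bTh^n=(\theta_n,\dots,\theta_{n'})$, $n\ge2$, with $a(\bTh^n)\to T$. Reorder $\theta_1,\dots,\theta_{n'}$ so that the list begins with $\bTh^n$ followed by $\theta_1$. By Lemma \ref{permute}, $g_{\theta_1}(0;D_{\bTh^n}\omega)$ is $\G$-measurable. By Theorem \ref{inversion}, so is $g_{\theta_1}(-T)$. Lemma \ref{path} again gives $\G=\F_0$.
\end{proof}

\subsection{The convergent case}

\begin{proof}[Proof of Theorem \ref{main}\textup{(iii)}]
Let $c_k=\sum_{m\le k}b(\theta_m)$, with $b(0):=0$, and let $\omega_k'=\tau_{0,c_k}\omega_k$. For $k<l$ and $\bTh=(\theta_{k+1},\dots,\theta_l)$, the pair $(\omega'_k,\omega'_l)$ has the law of $(\omega,\tau_{0,b(\bTh)}D_{\bTh}\omega)$. Theorem \ref{inversion} with $T=0$ applies along any choice of $l>k\to\infty$. So $(\omega'_k)$ is Cauchy in probability, and its limit $\omega_\infty$ is a noise. By \eqref{indep}, $\omega_\infty|_{\le0}$ is $\F_0$-measurable and independent of $(f_1,\dots,f_k)$ for every $k$.

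By Lemma \ref{soft}, for every $\theta$,
\begin{equation}\label{limit}
g_\theta(0;\omega'_k)\longrightarrow g_\theta(0;\omega_\infty)\qquad\text{in probability.}
\end{equation}
The metric $d$ is invariant under spatial translation. So \eqref{iterate} and Lemma \ref{contract} give
\[
d\Bigl(g_\theta(0),\ \Phi^{k+1}\bigl(f_1,\dots,f_k,g_\theta(0;\tau_{0,-c_k}\omega_\infty)\bigr)\Bigr)\le d\bigl(g_\theta(0;\omega'_k),g_\theta(0;\omega_\infty)\bigr)\longrightarrow0 .
\]
Hence the entire horizon is a function of $(f_m)_{m\ge1}$ and $\omega_\infty|_{\le0}$. By Theorem \ref{local}(i), these generate $\F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}\textup{(ii)}]
The set $S$ is countable. List it without repetition as $(\theta_m)$, and let $\theta\notin S$. By Theorem \ref{main}(i), the profiles with slopes in $S$ are functions of the $f_m$. Suppose that $g_\theta(0)$ were also such a function. By \eqref{Dchar}, so would be each $g_\theta(0;\omega_k)$. If $S$ has $k<\infty$ elements, this contradicts \eqref{indep}. If $S$ is infinite, then by \eqref{limit} the bridge $g_\theta(0;\omega_\infty)$ would be a function of the $f_m$. This is impossible, because it is independent of them and is not deterministic.
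\end{proof}

\begin{thebibliography}{KMV20}

\bibitem[arX26]{FP}
The KPZ fixed point determines the directed landscape. Preprint, arXiv:2612.22005, 2026.

\bibitem[Bir57]{Bir}
G.~Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.}, 85:219--227, 1957.

\bibitem[BLD22]{BLD}
G.~Barraquand and P.~Le Doussal. A stationary model of non-intersecting directed polymers. arXiv:2205.08023, 2022.

\bibitem[CGS24]{CGS}
I.~Corwin, Y.~Gu, and E.~Sorensen. Periodic Pitman transforms and jointly invariant measures. arXiv:2409.03613, 2024.

\bibitem[DG24]{DG}
A.~Dunlap and Y.~Gu. Jointly stationary solutions of periodic Burgers flow. \emph{J. Funct. Anal.}, 287(12):110656, 2024.

\bibitem[DS26]{DS}
D.~Dauvergne and F.~Syed. Down-the-middle isometries for the Airy and KPZ sheets. arXiv:2609.26902, 2026.

\bibitem[DV24]{DV}
D.~Dauvergne and B.~Vir\'ag. The directed landscape from Brownian motion. arXiv:2405.00194, 2024.

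\bibitem[E+25]{E+}
E.~R. Engel, B.~J. Kra-Caskey, O.~Lazorenko, C.~H. Maia de Oliveira, E.~Sorensen, I.~Wong, R.~Xu, and X.~Zhang. The discrete periodic Pitman transform: invariances, braid relations, and Burke properties. arXiv:2508.05603, 2025.

\bibitem[FQ15]{FQ}
T.~Funaki and J.~Quastel. KPZ equation, its renormalization and invariant measures. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 3(2):159--220, 2015.

\bibitem[GP18]{GP}
M.~Gubinelli and N.~Perkowski. Energy solutions of KPZ are unique. \emph{J. Amer. Math. Soc.}, 31(2):427--471, 2018.

\bibitem[KMV20]{KMV}
R.~Killip, J.~Murphy, and M.~Visan. Invariance of white noise for KdV on the line. \emph{Invent. Math.}, 222:203--282, 2020.

\bibitem[KV19]{KV}
R.~Killip and M.~Visan. KdV is well-posed in $H^{-1}$. \emph{Ann. of Math. (2)}, 190(1):249--305, 2019.

\bibitem[OW16]{OW}
N.~O'Connell and J.~Warren. A multi-layer extension of the stochastic heat equation. \emph{Comm. Math. Phys.}, 341(1):1--33, 2016.

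\bibitem[OY01]{OY}
N.~O'Connell and M.~Yor. Brownian analogues of Burke's theorem. \emph{Stochastic Process. Appl.}, 96(2):285--304, 2001.

\bibitem[Ros22]{Ros}
T.~C. Rosati. Synchronization for KPZ. \emph{Stoch. Dyn.}, 22(4):2250010, 2022.

\bibitem[Sz\'a16]{Sz}
O.~Sz\'asz. \"Uber die Approximation stetiger Funktionen durch lineare Aggregate von Potenzen. \emph{Math. Ann.}, 77:482--496, 1916.

\end{thebibliography}
\end{document}
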